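\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,esint,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CYL}{\mathcal{C}}
\newcommand{\LS}{\leqslant}
\newcommand{\GS}{\geqslant}
\DeclareMathOperator{\DIV}{div}
\numberwithin{equation}{section}

\title[Uniform relaxation for Mullins-Sekerka]{A Monotonicity Formula and Uniform Relaxation to the Half-Space for Mullins-Sekerka}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the first moment $M$ of a perturbation of the half-space is a Lyapunov functional for the Mullins-Sekerka evolution, for interfaces of any size and topology. In $\R^3$ we deduce that the excess energy of flat flows satisfies $E(t)\LS C(M_0t^{-2/3}+M_0^5t^{-6})$ for all $t>0$. As in the estimate of Br\'ezis for convex gradient flows, there is \emph{no smallness assumption} and \emph{no dependence on the initial energy} $E_0$. In the plane we prove that the total time spent outside the graph regime is at most $CM_0\log(2+E_0^3/M_0)$, and that $E(t)\LS CM_0t^{-2/3}$ after a waiting time of this order. The rate $t^{-2/3}$ is optimal.
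\end{abstract}

\maketitle

\section{Introduction}

In the model of Mullins and Sekerka \cite{MS}, a phase $\Omega\subset\R^n$ with characteristic function $\chi$ evolves according to
\begin{equation}\label{E:MS}
  \partial_t\chi=\Delta u,
  \qquad
  u=\kappa\quad\text{on }\Gamma\coloneqq\partial\Omega,
\end{equation}
where $\kappa$ is the mean curvature. This is the gradient flow of surface area in $\dot H^{-1}$. It is nonlocal and of third order, it has no comparison principle, and its solutions change topology. Global weak solutions are constructed by minimizing movements in \cite{LS,Roger,HS}, and their long-time behavior on the torus is studied in \cite{JMPS,Cons}. We are concerned with the whole space, where relaxation to a flat interface is algebraic in time.

\subsection{The HED Method and the Main Results}

Let $E$ be a convex energy with minimum zero on a Hilbert space, and let $H$ be the squared distance to a minimizer. Br\'ezis \cite{Brezis} observed that the gradient flow satisfies
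\begin{equation}\label{E:BREZIS}
  H(t)\LS H_0,\qquad E(t)\LS C\frac{H_0}{t}.
\end{equation}
These bounds hold for all data, and they do not involve the initial energy $E_0$. The HED method of Otto and Westdickenberg \cite{OW} extends \eqref{E:BREZIS} to nonconvex problems by monitoring $H$, $E$, and the dissipation $D$.

For \eqref{E:MS} near the half-space, the available results give up at least one of these two features. In the plane, Chugreeva, Otto, and Westdickenberg \cite{COW} obtain the rate in \eqref{E:BREZIS} for graphs with $E_0^2D_0$ small. Under a similar smallness condition, Shi, Westdickenberg, and Westdickenberg \cite{SWW} identify the sharp constant for an intrinsic distance. They also show that the energy is not convex in any neighborhood of the flat interface. Large data in $\R^3$ are treated by Otto, Schubert, and Westdickenberg \cite{OSW}. Under a regularity hypothesis on the solution, they prove that the interface is a graph after a time of order $E_0^{3/2}$, and that
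\[
  E(t)\LS C\min\big\{E_0,\,(V_0^2+E_0^3)\,t^{-4/3}\big\},
\]
where $V_0$ is the excess mass. This gives no decay before time $E_0^{3/2}$. In the plane their argument fails, because a small distant island is nearly invisible to $E$ and $D$. The question of when a planar interface enters the graph regime is left open in \cite{OSW,SWW}.

We address both issues with a quantity that is exactly monotone. Write $z=(x,y)\in\R^{n-1}\times\R$, let $\chi_*$ be the characteristic function of $\{y>0\}$, and let $\nu=(\nu',\nu_n)$ be the outward normal to $\Omega$. The \emph{excess energy} and the \emph{moment} are
\[
  E\coloneqq\int_\Gamma(1+\nu_n)\,d\mathcal H^{n-1},
  \qquad
  M\coloneqq\int|y|\,|\chi-\chi_*|\,dz.
\]
If $\Omega=\{y>h(x)\}$, then $M=\frac12\int h^2$.

We state the monotonicity formula on the cylinder $\CYL_L\coloneqq(\R/L\Z)^{n-1}\times\R$. A \emph{configuration} is a set $\Omega\subset\CYL_L$ of finite perimeter with $\chi=\chi_*$ outside a bounded set. We call it \emph{smooth} if $\Gamma$ is of class $C^3$. In that case let $\Omega^\pm$ be the component of $\CYL_L\setminus\Gamma$ that contains the end $y\to\pm\infty$. Let $\psi^\pm$ be the harmonic function in $\Omega^\pm$ that vanishes on $\partial\Omega^\pm$ and for which $\psi^\pm\mp y$ is bounded. It is positive, and we extend it by zero. Define
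\begin{equation}\label{E:J}
  J\coloneqq J^++J^-,
  \qquad
  J^\pm\coloneqq\int_{\Omega^\pm}
  \frac{|\nabla^2\psi^\pm|^2-\big|\nabla|\nabla\psi^\pm|\big|^2}{|\nabla\psi^\pm|}\,dz\GS0 .
\end{equation}

\begin{theorem}[Monotonicity formula]\label{T:MONO}
Let $L>0$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item For $n\GS2$, every classical solution of \eqref{E:MS} that consists of smooth configurations and has $\nabla u\in L^2$ satisfies $\dot M=-J$.
\item For $2\LS n\LS7$, the minimizing movement scheme \eqref{E:SCHEME} with time step $\tau$ satisfies
\[
  M(\Omega_k)+\tau J(\Omega_k)\LS M(\Omega_{k-1})
  \quad\text{for all }k\GS1.
\]
\end{enumerate}
\end{theorem}

For smooth periodic graphs in the one-phase problem, the decay of $\int h^2$ was discovered by Alazard and Bresch \cite{AB}, and $J^\pm$ is their dissipation functional. Theorem~\ref{T:MONO} shows that the graph structure is irrelevant and that the formula survives changes of topology. The underlying use of Bochner's identity is familiar from potential theory \cite{Colding,AM}. The passage to the discrete scheme is in the spirit of the flow interchange technique of \cite{MMS}.

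Our main result is the following.

\begin{theorem}[Uniform relaxation]\label{T:MAIN}
Let $n\in\{2,3\}$, and let $\Omega_0\subset\R^n$ be a set of locally finite perimeter with $E_0<\infty$ and $0<M_0<\infty$. Consider any flat flow $\{\Omega_t\}_t$ starting from $\Omega_0$, as in Definition~\ref{D:FLAT}. For $\delta\in(0,1]$, let $T_\delta$ be the Lebesgue measure of the set of times $t>0$ at which $\Omega_t$ is not the epigraph of a function with Lipschitz constant at most $\delta$. Then $M(t)\LS M_0$ for all $t$, and the following holds with $C$ universal and $C_\delta$ depending only on $\delta$.
\begin{enumerate}[label=(\roman*)]
\item If $n=3$, then
\begin{equation}\label{E:MAIN3}
  T_\delta\LS C_\delta M_0^{3/4},
  \qquad
  E(t)\LS C\left(\frac{M_0}{t^{2/3}}+\frac{M_0^5}{t^6}\right)
  \quad\text{for all }t>0.
\end{equation}
\item If $n=2$ and $T\coloneqq M_0\log(2+E_0^3/M_0)$, then
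\begin{equation}\label{E:MAIN2}
  T_\delta\LS C_\delta T,
  \qquad
  E(t)\LS C\frac{M_0}{t^{2/3}}
  \quad\text{for all }t\GS CT.
\end{equation}
\end{enumerate}
\end{theorem}

For example, modify the half-space in $\R^3$ inside the unit ball by inserting arbitrarily many droplets, handles, or thin layers. However large $E_0$ is, \eqref{E:MAIN3} gives $E(1)\LS C$. The theorem requires neither neutrality nor finite excess mass.

The main obstacle in the proof is a large, thin, flat layer of one phase inside the other. It has much energy and little moment, and it dissipates only at its rim. The functional $J$ has the dimension of $(\text{length})^{n-2}$, which is the dimension of a rim. We show that, up to logarithms, $J$ controls the diameters of the regions outside which the interface is a single graph. In the plane $J$ is dimensionless, and its smallness forces graph structure everywhere.

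\begin{remark}[Optimality and limitations]
The rate $M_0t^{-2/3}$ and the powers of $M_0$ in the bounds for $T_\delta$ are optimal. In the plane, no bound for $T_\delta$ in terms of $E_0$ and $V_0$ is possible. Both facts are shown in Section~\ref{S:OPT}. We do not know whether the logarithm in \eqref{E:MAIN2} is necessary, and we have not optimized the exponent $6$ in \eqref{E:MAIN3}. We bound the measure of the exceptional times, but we do not prove that they form a bounded set.
\end{remark}

\begin{notation}
We write $\mu$ for the surface measure of $\Gamma$, and $B_\rho$ and $B'_\rho$ for balls in the variables $z$ and $x$. A point lies \emph{over} $U$ if it belongs to $U\times\R$. The curvature $\kappa=\DIV_\Gamma\nu$ is positive for balls, which is opposite to the convention in \cite{SWW}. Constants $c,C$ depend only on $n$ unless indicated otherwise. Under dilation by $\lambda$, the quantities $t,E,M,D,J$ are multiplied by $\lambda^3,\lambda^{n-1},\lambda^{n+1},\lambda^{n-4},\lambda^{n-2}$.
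\end{notation}

\subsection{Model formulation}

We use the scheme of Luckhaus and Sturzenhecker \cite{LS}. On $\CYL_L$ let
\[
  \|f\|_{-1}\coloneqq\sup\Big\{\int f\zeta\colon \zeta\in C_c^\infty(\CYL_L),\ \|\nabla\zeta\|_{L^2}\LS1\Big\}.
\]
Given a configuration $\Omega_0$ and $\tau>0$, we choose $\Omega_k$ recursively as a minimizer of
\begin{equation}\label{E:SCHEME}
  \Omega\mapsto P(\Omega)+\frac1{2\tau}\|\chi-\chi_{k-1}\|_{-1}^2
\end{equation}
among sets of finite perimeter. For configurations, $P=L^{n-1}+E$. The following standard facts are proved in Appendix~\ref{A:PROOF}.

\begin{lemma}\label{L:SCHEME}
Let $2\LS n\LS7$ and $k\GS1$. Minimizers of \eqref{E:SCHEME} exist and are smooth configurations. There is $u_k\in C^1(\CYL_L)$, converging exponentially to a constant at each end, such that
\begin{equation}\label{E:EL}
  \chi_k-\chi_{k-1}=\tau\Delta u_k,
  \qquad
  u_k=\kappa\quad\text{on }\partial\Omega_k.
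\end{equation}
With $E_k\coloneqq E(\Omega_k)$ and $D_k\coloneqq\int|\nabla u_k|^2$, we have
\begin{equation}\label{E:EDI}
  E_k+\tfrac\tau2D_k\LS E_{k-1}.
\end{equation}
\end{lemma}

Solutions in the whole space are obtained by sending the period to infinity.

\begin{definition}[Flat Flow]\label{D:FLAT}
Let $\Omega_0$ be as in Theorem~\ref{T:MAIN}. Let $\tau_j\to0$ and $\tau_jL_j\to\infty$. Let $\Omega_0^j\subset\CYL_{L_j}$ be configurations that converge to $\Omega_0$ in $L^1_{\rm loc}$, with energies and moments converging to $E_0$ and $M_0$. Run the scheme with step $\tau_j$, and let $\Omega^j(t)$ be the $k$th iterate for $(k-1)\tau_j<t\LS k\tau_j$. We call $\{\Omega_t\}_t$ a \emph{flat flow} if, along a subsequence, $\Omega^j(t)\to\Omega_t$ in $L^1_{\rm loc}(\R^n)$ for every $t>0$.
\end{definition}

Every such $\Omega_0$ admits a flat flow; see Appendix~\ref{A:PROOF}. We assume neither uniqueness nor convergence of perimeters.

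\section{Proof of the Monotonicity Formula}

\begin{lemma}\label{L:BOCHNER}
For every smooth configuration,
\begin{equation}\label{E:BOCHNER}
  \int_{\partial\Omega^\pm}\kappa\,|\nabla\psi^\pm|\,d\mu=\mp J^\pm,
  \qquad
  \int_{\Omega^\pm}\frac{|\nabla^2\psi^\pm|^2}{|\nabla\psi^\pm|}\,dz\LS nJ^\pm.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\coloneqq\psi^+$, $q\coloneqq|\nabla\psi|$, and $q_\epsilon\coloneqq(q^2+\epsilon)^{1/2}$. The function $\psi$ is $C^2$ up to the boundary, and $\nabla^2\psi$ decays exponentially as $y\to\infty$. On $\partial\Omega^+$ we have $0=\Delta\psi=\psi_{\nu\nu}+\kappa\psi_\nu$, and hence $q_\epsilon\partial_\nu q_\epsilon=\psi_\nu\psi_{\nu\nu}=-\kappa q^2$. Therefore
\begin{equation}\label{E:QEPS}
  -\int_{\partial\Omega^+}\kappa\frac{q^2}{q_\epsilon}\,d\mu
  =\int_{\Omega^+}\Delta q_\epsilon\,dz
  =\int_{\Omega^+}\left(\frac{|\nabla^2\psi|^2}{q_\epsilon}
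   -\frac{|\nabla^2\psi\,\nabla\psi|^2}{q_\epsilon^3}\right)dz.
\end{equation}
A trace-free symmetric matrix $S$ satisfies $|Se|^2\LS\frac{n-1}n|S|^2$ for $|e|\LS1$. So the last integrand lies between $\frac1n|\nabla^2\psi|^2/q_\epsilon$ and $|\nabla^2\psi|^2/q_\epsilon$. The critical set of $\psi$ is a null set. By monotone convergence $|\nabla^2\psi|^2/q$ is integrable, and dominated convergence in \eqref{E:QEPS} gives \eqref{E:BOCHNER}. For $\Omega^-$ the outward normal and the curvature change sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MONO}]
Let $w\coloneqq y-\psi^++\psi^-$. This function is bounded and Lipschitz, its gradient decays exponentially, and
\[
  \Delta w=-|\nabla\psi^+|\,\mu|_{\partial\Omega^+}+|\nabla\psi^-|\,\mu|_{\partial\Omega^-}.
\]
If $u=\kappa$ on $\Gamma$ and $\nabla u\in L^2$, then Lemma~\ref{L:BOCHNER} gives
\begin{equation}\label{E:KEY}
  -\int\nabla u\cdot\nabla w\,dz=\langle\Delta w,u\rangle=J.
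\end{equation}
Note also that $M=\int y(\chi_*-\chi)\,dz$.

For a classical solution, $\partial_t\chi=\Delta u$ is a measure on $\Gamma$, where $w=y$. Hence $\dot M=-\langle\Delta u,w\rangle=-J$.

For the scheme, form $\psi^\pm$ and $w$ from the \emph{new} set $\Omega_k$, and let $f\coloneqq\chi_k-\chi_{k-1}$. Then $f\GS0$ in $\Omega_k$ and $f\LS0$ outside $\Omega_k$, so that $(\psi^+-\psi^-)f\GS0$. By \eqref{E:EL} and \eqref{E:KEY},
\[
  M(\Omega_{k-1})-M(\Omega_k)=\int yf\,dz\GS\int wf\,dz=\tau J(\Omega_k).\qedhere
\]
\end{proof}

\section{Geometric Estimates}\label{S:GEO}

In this section and in Section~\ref{S:STATIC}, $n\in\{2,3\}$, $\Omega$ is a smooth configuration, and $u\in C^1(\CYL_L)$ is any function with $u=\kappa$ on $\Gamma$. We set
\[
  D\coloneqq\int|\nabla u|^2\,dz,\qquad \omega\coloneqq\sup|\bar u|,
\]
where $\bar u(y)$ is the horizontal average of $u$. The period is always so large that the balls we use are Euclidean. For compactly supported vector fields $\xi$,
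\begin{equation}\label{E:GT}
  \int\DIV_\Gamma\xi\,d\mu=\int\kappa\,\xi\cdot\nu\,d\mu=\int_\Omega\DIV(u\xi)\,dz.
\end{equation}
The \emph{excess over $U$} is
\[
  \mu(U\times\R)-|U|=\int_{U\times\R}(1+\nu_n)\,d\mu\in[0,E],
\]
and we note that $|\nu'|^2\LS2(1+\nu_n)$. For $n=3$, the Poincar\'e and Sobolev inequalities on $\CYL_1$ and scaling give
\begin{equation}\label{E:SOB}
  \|u-\bar u\|_{L^6(\CYL_L)}\LS C\sqrt D.
\end{equation}

\subsection{Minimal Surface Theory}

We use three classical results.
\begin{itemize}
\item \emph{Allard's theorem} \cite[Theorem~23.1]{Simon}. There are $\gamma,\eta_0>0$ with the following property. Suppose that $z\in\Gamma$, that $\mu(B_\rho(z))\LS(1+\eta_0)|B'_\rho|$, and that
\[
  \alpha\coloneqq\rho^{1-n}\int_{B_\rho(z)}|\nu'|^2d\mu+\Big(\rho^{5-n}\int_{B_\rho(z)}\kappa^4d\mu\Big)^{1/2}\LS\eta_0.
\]
Then in $B_{\gamma\rho}(z)$ the set $\Gamma$ coincides with a graph of slope at most $C\sqrt\alpha$.
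\item \emph{The constancy theorem} \cite[Theorem~41.1]{Simon}. A stationary $(n-1)$-varifold supported in a connected smooth hypersurface is a constant multiple of it.
\item \emph{The Meyers-Ziemer inequality} \cite{MZ}. If a measure $\sigma$ on $\R^n$ satisfies $\sigma(B_\rho)\LS\Theta\rho^{n-1}$ for all balls, then $\int|\phi|\,d\sigma\LS C\Theta\int|\nabla\phi|\,dz$ for $\phi\in C^1_c$.
\end{itemize}
The first two lemmas follow the approach of \cite{Schatzle,OSW}.

\begin{lemma}[Density Bounds]\label{L:DENS}
Suppose that $\|u\|^2_{H^1(B_4(z))}\LS K$, and let $\Theta\coloneqq1+E+K$.
\begin{enumerate}[label=(\roman*)]
\item If $z\in\Gamma$ and $\rho\LS c/(1+K)$, then $\mu(B_\rho(z))\GS\rho^{n-1}$. The same holds with $\Gamma$ replaced by the boundary of any component of $\CYL_L\setminus\Gamma$.
\item We have $\mu(B_\rho(z))\LS C\Theta\rho^{n-1}$ for $\rho\LS1$, and $\int_{B_1(z)}\kappa^4d\mu\LS C\Theta K^2$.
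\end{enumerate}
\end{lemma}

\begin{proof}
Consider balls $B_\rho=B_\rho(z_0)$ with $z_0\in B_3(z)$ and $\rho\LS1$. Apply the divergence theorem to $u\,(\cdot-z_0)$ in $\Omega\cap B_\rho$, and to $|u|\,(\cdot-z_0)$ in $B_\rho$ to bound the spherical boundary term. Since $H^1\subset L^6$, we obtain
\[
  \Big|\int_{B_\rho}\kappa\,(\cdot-z_0)\cdot\nu\,d\mu\Big|
  \LS C\int_{B_\rho}\big(|u|+\rho|\nabla u|\big)\LS C\sqrt K\rho^{n-1/2}.
\]
By the monotonicity identity for area \cite[\S17]{Simon}, the function $\rho^{1-n}\mu(B_\rho)+C\sqrt{K\rho}$ is therefore nondecreasing. If $z_0\in\Gamma$, its limit at $\rho=0$ is $|B_1'|\GS2$, which gives (i). The argument applies equally to a component of $\CYL_L\setminus\Gamma$, whose curvature is $\pm u$.

At $\rho=1$ the function is at most $C\Theta$. This gives the density bound for all centers $z_0$. Finally, apply the Meyers-Ziemer inequality to $\mu|_{B_2(z)}$ and $\phi=(\zeta u)^4$, with $\zeta$ a cut-off function, and use
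\[
  \int|\nabla\phi|\LS C\|\zeta u\|_{L^6}^3\|\nabla(\zeta u)\|_{L^2}\LS CK^2.\qedhere
\]
\end{proof}

\begin{lemma}[Local Graph Structure]\label{L:ALLARD}
For $\delta\in(0,1]$ there are $R\GS4$ and $\epsilon\in(0,1)$ with the following property. Suppose that the excess over $B'_R$ is at most $\epsilon$, and that $\int_{B_R(z)}\kappa^4d\mu\LS\epsilon$ for all $z\in\Gamma$ over $B'_2$. Then over $B'_2$ the interface is a single graph of slope at most $\delta$.
\end{lemma}

\begin{proof}
Choose $R$ with $\gamma(R-2)\GS10$. For small $\epsilon$, Allard's theorem applies in $B_{R-2}(z)$ for each such $z$. So $z$ lies on a graph over all of $B'_2$ that is contained in $\Gamma$ and has slope at most $\delta$. Distinct such graphs are disjoint, and two of them would have excess at least $|B'_2|>\epsilon$.
\end{proof}

The next lemma says that additional sheets cannot end inside a thin slab unless the curvature is large. No bound on their number is assumed.

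\begin{lemma}[Continuation]\label{L:CONT}
For $R\GS4$ and $\epsilon>0$ there is $\eta>0$ with the following property. Suppose that over $B'_1$ the interface is a single graph of slope at most $1$. Suppose that its part over $B'_{4R}$ lies in a slab $\{|y-y_0|\LS\eta\}$ and satisfies $\int|\kappa|\,d\mu\LS\eta$. Then the excess over $B'_R$ is at most $\epsilon$.
\end{lemma}

\begin{proof}
We may take $y_0=0$ and $\eta\LS1/100$. We proceed in two steps.

\medskip

\textbf{Step~1.} We bound the area. Let $b\coloneqq(9R^2-|x|^2+5y^2)_+$ and $N\coloneqq1+50R^2$. On the part of $\Gamma$ over $B'_{4R}$, the function $b$ has compact support and $b\LS10R^2$. Where $b>0$,
\begin{gather*}
  \DIV_\Gamma\nabla(b^N)=Nb^{N-2}\big((N-1)|\nabla_\Gamma b|^2+b\DIV_\Gamma\nabla b\big),\\
  \DIV_\Gamma\nabla b\GS10|\nu'|^2-4.
\end{gather*}
If $|\nu'|^2\GS\frac12$, the large parenthesis is at least $b$. If $|\nu'|^2\LS\frac12$ and $|x|\GS1$, then $|\nabla_\Gamma b|\GS\sqrt2-10\eta\GS1$, and the parenthesis is at least $N-1-4b\GS b$. Thus $\DIV_\Gamma\nabla(b^N)\GS Nb^{N-1}$ for $|x|\GS1$.

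By \eqref{E:GT}, the integral of $\DIV_\Gamma\nabla(b^N)$ is at most $C(R)\eta$. The area over $B'_1$ is bounded by assumption, and $b\GS1$ over $B'_{2R}$. Hence the area over $B'_{2R}$ is at most $C(R)$.

\medskip

\textbf{Step~2.} Take a sequence of counterexamples with $\eta\to0$. By Step~1, a subsequence converges in $B'_{2R}\times\R$ to a stationary varifold supported in $\{y=0\}$. By the constancy theorem, the limit is $\theta$ times this plane. The identity $\int\phi(x)|\nu_n|\,d\mu=\int\phi\,dx$ for $\phi\in C_c(B'_1)$ passes to the limit, so $\theta=1$. Therefore the excess over $B'_R$ tends to zero, a contradiction.
\end{proof}

The constants in our estimates will depend only logarithmically on the following crude bounds.

\begin{lemma}[Polynomial Bounds]\label{L:POLY}
Suppose that $M\LS1$, $\omega\LS1$, and $2+E+D\LS A_1$, and that $L$ is sufficiently large depending on $A_1$. Then for every $A\GS CA_1^{13}$,
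\begin{equation}\label{E:POLY}
  E\LS A,\qquad
  \Gamma\subset\{|y|\LS A\},\qquad
  \|u\|^2_{H^1(B_4(z))}\LS A\quad\text{for }z\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step~1.} We claim that, for all $z=(x,y)$,
\begin{equation}\label{E:ULOC}
  \|u\|^2_{H^1(B_4(z))}\LS CA_1\log\big(A_1+\min\{|y|,L\}\big).
\end{equation}
For $n=3$ this follows from \eqref{E:SOB}. For $n=2$, let $\rho$ be a large multiple of $A_1$ and let $B\coloneqq B_{2\rho}((x,0))$. We use \eqref{E:GT} with $\xi=\zeta e_2$, where $\zeta$ is a standard cut-off for $B_\rho((x,0))$ in $B$. The left-hand side is bounded by $C\mu(B)/\rho\LS C$. By Poincar\'e's inequality, the right-hand side equals
\[
  \Big(\fint_Bu\Big)\int_\Omega\DIV\xi+O(\rho\sqrt D).
\]
Since $\int_B|\chi-\chi_*|\LS8\rho+1$, we have $\int_\Omega\DIV\xi\LS-2\rho+C\LS-\rho$. Hence $|\fint_Bu|\LS C(1+\sqrt D)$.

In the plane, averages of $u$ over discs of radius at least $1$ inside a common disc of radius $s$ differ by at most $C\sqrt{D\log(2s)}$. This proves \eqref{E:ULOC} for $|y|\LS L/4$. For larger $|y|$, use that the average over $B_{L/2}(z)$ differs from $\bar u(y)$ by at most $C\sqrt D$.

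\medskip

\textbf{Step~2.} Let $Y\coloneqq\max_\Gamma|y|$. By symmetry we may assume that it is attained in $\{y\GS0\}$. Let $K$ be the right-hand side of \eqref{E:ULOC} for $|y|=Y$.

A vertical line that misses $\Gamma\cap\{|y|\LS1\}$ contributes at least $\frac12$ to the integrand of $M$. Hence $\mu(\{|y|\LS1\})\GS L^{n-1}-2$, and so $\mu(\{|y|>1\})\LS E+2\LS K$. By Lemma~\ref{L:DENS}(i) with $\rho=c/K$, every connected subset of $\Gamma\cap\{|y|>2\}$ has diameter at most $CK^2$. This is much smaller than $L$.

Suppose that $Y$ exceeds a large multiple of $K^2$. The component of $\Gamma$ through the highest point $z_0$ is then the outer boundary of a component $G$ of $\CYL_L\setminus\overline\Omega$. This component has diameter at most $CK^2$ and lies in $\{y>Y/2\}$, so $|G|\LS2/Y$. Covering $G$ by unit balls gives $\|u\|^2_{L^2(G)}\LS CK^7$. From Lemma~\ref{L:DENS}(i) and the identity \eqref{E:GT} for $G$, we get
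\[
  cK^{-2}\LS(n-1)P(G)=-\int_G\DIV\big(u\,(\cdot-z_0)\big)\LS CK^4Y^{-1/2}.
\]
In either case $Y\LS CK^{12}$. Since $K\LS CA_1\log(A_1+Y)$, it follows that $Y\LS CA_1^{13}$.
\end{proof}

\subsection{Flatness from the Moment Dissipation}

In this subsection we assume \eqref{E:POLY} with $A$ large and $L\GS A^3$. We fix the scales
\[
  s_0\coloneqq A^{-5},\qquad r\coloneqq A^{-4},\qquad s_1\coloneqq A^2,
\]
and a small parameter $\beta\GS1/A$. Let $\sigma$ be the image under $z\mapsto x$ of the measure $\sum_\pm|\nabla^2\psi^\pm|^2|\nabla\psi^\pm|^{-1}dz|_{\Omega^\pm}$. By Lemma~\ref{L:BOCHNER}, its total mass is at most $nJ$.

\begin{definition}[Good Points]
A point $x$ is \emph{good} if
\begin{equation}\label{E:GOOD}
  \sigma\big(B'_\rho(x)\big)\LS\beta^2\rho^{n-2}(\log A)^{1-n}
  \quad\text{for all }\rho\GS s_0.
\end{equation}
\end{definition}

\begin{lemma}[Flat Envelopes]\label{L:CONE}
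Let $\beta$ be smaller than a universal constant, and let $x$ be good. Then there is a point $(x',y')\in\Gamma$ with $|x'-x|\LS Cs_0$ such that
\[
  y''\LS y'+C\beta|x''-x|+Cs_0
  \quad\text{for all $(x'',y'')\in\Gamma$ over $B'_1(x)$.}
\]
The symmetric statement holds from below.
\end{lemma}

\begin{proof}
Write $\psi\coloneqq\psi^+$ and $q\coloneqq|\nabla\psi|$. Identifying $\Gamma$ with a periodic subset of $\R^n$, define the envelope
\[
  g(a)\coloneqq\max\big\{y'-|a-x'|\colon(x',y')\in\Gamma\big\},\qquad a\in\R^{n-1}.
\]
It is $1$-Lipschitz, $|g|\LS A$, and $\{y>g\}\subset\Omega^+$. Every maximizer is a \emph{contact point}, by which we mean a point $(x',g(x'))\in\Gamma$.

For $0<s\LS s_1$, let $z_s(a)\coloneqq(a,g(a)+s)$ and $B(a,s)\coloneqq B_{s/2}(z_s(a))\subset\Omega^+$. Set
\[
  m(a,s)\coloneqq\fint_{B(a,s)}\sqrt q\,dz,
  \qquad
  e(a,s)\coloneqq s^{2-n}\int_{B(a,s)}\frac{|\nabla^2\psi|^2}{q}\,dz.
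\]
We have $|\nabla\sqrt q|^2\LS|\nabla^2\psi|^2/(4q)$. Poincar\'e's inequality and the subharmonicity of $q$ and $|\nabla^2\psi|$ therefore yield
\begin{gather}
  s|\partial_sm|+s|\nabla_am|\LS C\sqrt e,
  \qquad
  q(z_s(a))\LS\fint_{B(a,s)}q\LS m^2+Ce,\label{E:C1}\\
  s|\nabla^2\psi(z_s(a))|\LS C(m^2+e)^{1/2}\sqrt e.\label{E:C2}
\end{gather}
For fixed $a$, the values of $s$ for which $B(a,s)$ contains a given point differ by at most a factor $3$. We proceed in three steps.

\medskip

\textbf{Step~1.} We claim that
\begin{equation}\label{E:C3}
  |m(a,s)-1|+|\nabla\psi(z_s(a))-e_n|\LS C\beta
  \quad\text{if }s_0\LS s\LS s_1\text{ and }|a-x|\LS s.
\end{equation}
In this range $e(a,s)\LS C\beta^2$, by \eqref{E:GOOD}. Moreover,
\begin{equation}\label{E:C4}
  \int_{s_0}^{s_1}\sqrt{e(x,s)}\,\frac{ds}s\LS C\beta.
\end{equation}
For $n=3$ this holds because $e(x,s)\LS\beta^2/\log^2A$. For $n=2$ it follows from the Cauchy-Schwarz inequality and
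\[
  \int_{s_0}^{s_1}e(x,s)\,\frac{ds}s\LS C\sigma\big(B'_{s_1}(x)\big)\LS\frac{C\beta^2}{\log A}.
\]

The maximum principle gives $|\psi-y|\LS A$ in $\Omega^+$, so $|\nabla\psi-e_n|\LS C/A$ in $B(x,s_1)$. Now integrate \eqref{E:C1}, first in $s$ from $(x,s_1)$ to $(x,s)$ using \eqref{E:C4}, and then in $a$ from $(x,s)$ to $(a,s)$. This proves the bound on $m$. Integrating \eqref{E:C2} along the same path proves the bound on $\nabla\psi$.

\medskip

\textbf{Step~2.} Let $(x',g(x'))$ be a contact point with $d\coloneqq|x'-x|+s_0\LS s_1$. We estimate $\psi(z_d(x'))$ in two ways. By \eqref{E:C3} and $\psi\GS0$, we have $\psi(z_d(x))\GS(1-C\beta)(d-s_0)$. Moving along $a\mapsto z_d(a)$ then gives
\begin{equation}\label{E:C5}
  \psi(z_d(x'))\GS d+g(x')-g(x)-C\beta d-s_0.
\end{equation}
On the other hand, since $n\LS3$,
\[
  \int_0^de(x',s)\,ds\LS Cd^{3-n}\sigma\big(B'_{2d}(x)\big)\LS C\beta^2d.
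\]
Hardy's inequality and \eqref{E:C1} imply
\[
  \int_0^d|m(x',s)-m(x',d)|^2\,ds\LS4\int_0^ds^2|\partial_sm(x',s)|^2\,ds\LS C\beta^2d.
\]
Since $\psi$ vanishes at the contact point, \eqref{E:C1} and \eqref{E:C3} yield
\[
  \psi(z_d(x'))\LS\int_0^d(m^2+Ce)(x',s)\,ds\LS(1+C\beta)d.
\]
Comparing with \eqref{E:C5}, we find
\begin{equation}\label{E:C6}
  g(x')\LS g(x)+C\beta|x'-x|+Cs_0.
\end{equation}

\medskip

\textbf{Step~3.} Let $|x''-x|\LS1$, and let $(x',g(x'))$ be a maximizer in the definition of $g(x'')$. Then $|x'-x''|\LS2A$, so \eqref{E:C6} applies. For small $\beta$ it gives
\[
  g(x'')=g(x')-|x'-x''|\LS g(x)+C\beta|x''-x|-\tfrac12|x'-x''|+Cs_0.
\]
The choice $x''=x$ produces a contact point with $|x'-x|\LS Cs_0$ and $g(x')\GS g(x)$. Since $\Gamma$ lies below the graph of $g$, the lemma follows.
\end{proof}

\begin{proposition}[Graph Structure over Good Points]\label{P:GOOD}
For $\delta\in(0,1]$ there are $\beta>0$ and $A_0\GS1/\beta$ with the following property. Suppose that \eqref{E:POLY} holds with $A\GS A_0$, that $L\GS A^3$, and that $M\LS1$. Let $U$ be a closed connected set of good points with $|U|\GS L^{n-1}/2$. Then over a neighborhood of $U$ the interface is the graph of a function $h$ with $|\nabla h|\LS\delta$, and $|h|\LS2$ on $U$.
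\end{proposition}

\begin{proof}
Let $R,\epsilon$ be as in Lemma~\ref{L:ALLARD}, and let $\eta$ be as in Lemma~\ref{L:CONT}. We apply these lemmas at scale $r$. For $z\in\Gamma$, Lemma~\ref{L:DENS}(ii) and H\"older's inequality give
\[
  r^{5-n}\int_{B_{Rr}(z)}\kappa^4d\mu\LS CA^3r^2,
  \qquad
  r^{2-n}\int_{B_{5Rr}(z)}|\kappa|\,d\mu\LS C(R)A^{3/2}r^{1/2}.
\]
Both bounds tend to zero as $A\to\infty$. So the curvature hypotheses of the two lemmas hold if $A_0$ is large.

Let $U'$ be the set of $x\in U$ such that over $B'_r(x)$ the interface is a single graph $h$ of slope at most $\delta$. The average over $x\in U$ of the excess over $B'_{Rr}(x)$ is at most $2|B'_{Rr}|A/L^{n-1}\LS\epsilon r^{n-1}$. By Lemma~\ref{L:ALLARD}, $U'$ is not empty.

Let $x\in U'$. Since $s_0=r/A$, the two points provided by Lemma~\ref{L:CONE} lie on the graph over $B'_r(x)$. Hence
\begin{equation}\label{E:SLAB}
  |y''-h(x)|\LS C\beta|x''-x|+Cs_0
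  \quad\text{for all $(x'',y'')\in\Gamma$ over $B'_1(x)$.}
\end{equation}
Over $B'_{4Rr}(x)$ the right-hand side is at most $\eta r$, if $\beta$ is small and $A_0$ is large. Lemmas~\ref{L:CONT} and~\ref{L:ALLARD} now show that $\Gamma$ is a single graph of slope at most $\delta$ over $B'_{2r}(x)$. Thus $U'$ contains $U\cap B'_r(x)$, and connectedness gives $U'=U$.

Finally, \eqref{E:SLAB} implies $1\GS M\GS\frac12|B'_1|\,(|h(x)|-1)_+^2$, and so $|h(x)|\LS2$.
\end{proof}

\section{Mullins-Sekerka Evolution}

\subsection{Static/algebraic estimates}\label{S:STATIC}

We keep the setting of Section~\ref{S:GEO}. If $\Gamma$ is locally the graph of $h$, we write $p\coloneqq\nabla h/\sqrt{1+|\nabla h|^2}$. Then
\begin{equation}\label{E:P}
  \kappa=\DIV p,\qquad
  \tfrac12|p|^2\LS\sqrt{1+|\nabla h|^2}-1\LS\nabla h\cdot p.
\end{equation}
We begin with the two estimates that hold for arbitrary topology.

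\begin{proposition}\label{P:STATIC}
Let $\delta\in(0,1]$. Suppose that $M\LS1$, $\omega\LS1$, and $2+E+D\LS A_1$, and that $L$ is sufficiently large depending on $A_1$ and $\delta$.
\begin{enumerate}[label=(\roman*)]
\item If $n=2$ and $J\log A_1\LS c_\delta$, then $\Gamma$ is a graph of slope at most $\delta$.
\item If $n=3$, then
\begin{equation}\label{E:STATIC3}
  E\LS C(1+J)^2\big(1+\sqrt D\big)\log^4A_1.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta,A_0$ be as in Proposition~\ref{P:GOOD}, and let $A\coloneqq\max\{A_0,CA_1^{13}\}$. Then \eqref{E:POLY} holds by Lemma~\ref{L:POLY}, and $\log A\LS C_\delta\log A_1$. In case (i) every point is good, so Proposition~\ref{P:GOOD} applies to the whole circle.

For (ii) we take $\delta=1$. Let $\ell\coloneqq C_1(1+J)\log^2A$ with $C_1$ large, and let $X\coloneqq\ell^2(1+\sqrt D)$. We must show that $E\LS CX$. Since $E\LS A$, we may assume that $\ell\LS A$. We proceed in three steps.

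\medskip

\textbf{Step~1.} Each point that is not good is the center of a disc of radius $\rho\GS s_0$ with $\rho<\beta^{-2}\sigma(B'_\rho)\log^2A$. By Vitali's lemma, these points are covered by finitely many open discs whose radii sum to at most $\ell$. Whenever the closures of two discs meet, we replace them by one disc that contains both and whose radius is the sum of their radii. We arrive at discs $B'_{\rho_i}(x_i)$ with disjoint closures and $\sum\rho_i\LS\ell$.

The complement $U$ of these discs is closed and connected, it consists of good points, and $|U|\GS L^2/2$. By Proposition~\ref{P:GOOD}, over a neighborhood of $U$ the interface is a graph with $|\nabla h|\LS1$, and $|h|\LS2$ on $U$.

\medskip

\textbf{Step~2.} We bound the area in the cylinders $Z_i\coloneqq B'_{\rho_i}(x_i)\times\R$. The horizontal field $\xi\coloneqq(x-x_i,0)$ satisfies $\DIV_\Gamma\xi\GS1$, and the curve $\Gamma\cap\partial Z_i$ has length at most $C\rho_i$. The divergence theorem, first on $\Gamma\cap Z_i$ and then in $Z_i$, gives
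\begin{align*}
  \mu(Z_i)&\LS C\rho_i^2+\int_{Z_i}u\,\xi\cdot\nu\,d\mu\\
  &=C\rho_i^2+\int_{Z_i}(\chi-\chi_*)\DIV(u\xi)\,dz
   -\rho_i\int_{\partial Z_i}(\chi-\chi_*)u\,d\mathcal H^2.
\end{align*}
On $\partial Z_i$ the function $\chi-\chi_*$ vanishes for $|y|>2$. By the divergence theorem for $|u|\xi$, the last term is therefore bounded by the integral of $2|u|+\rho_i|\nabla u|$ over $Z_i\cap\{|y|\LS2\}$. Let
\[
  S\coloneqq\bigcup_iZ_i\cap\big(\{|y|\LS2\}\cup\{\chi\neq\chi_*\}\big).
\]
Since $M\LS1$, we have $|S|\LS C\ell^2$. Using \eqref{E:SOB} and $\omega\LS1$, we obtain
\begin{equation}\label{E:DISCS}
  \int_S\big(|u|+\ell|\nabla u|\big)\,dz\LS CX,
  \qquad\text{and hence}\qquad
  \sum_i\mu(Z_i)\LS CX.
\end{equation}

\medskip

\textbf{Step~3.} We have $\|h\|^2_{L^2(U)}\LS2$. By \eqref{E:P} and integration by parts, the excess over $U$ is at most $C\|\kappa\|_{L^2(U)}+C\ell$.

Let $v\coloneqq u(\cdot,0)$, and let $\varrho$ be a mollifier at unit scale. From $|h|\LS2$ and the trace inequality we get
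\[
  \|\kappa-v\|_{L^2(U)}+\|v-\varrho*v\|_{L^2}\LS C\sqrt D.
\]
To estimate $\varrho*v$, we decompose
\[
  v=\kappa1_U+(v-\kappa)1_U+v1_{U^c}.
\]
The first term differs from $\DIV(p1_U)$ by a measure of mass at most $C\ell$, and $\|p\|^2_{L^2(U)}\LS2E$. The $L^1$-norm of the last term is at most $\int_S(|u|+|\nabla u|)\LS CX$. Young's convolution inequality gives $\|\varrho*v\|_{L^2}\LS C(\sqrt E+X)$, so the same bound holds for $\|\kappa\|_{L^2(U)}$.

Together with \eqref{E:DISCS} this yields $E\LS C(\sqrt E+X)$. Since $X\GS1$, we conclude that $E\LS CX$.
\end{proof}

The next lemma is the periodic version of an observation in \cite{OSW}.

\begin{lemma}\label{L:SMALL}
Let $n=3$ and $\delta\in(0,1]$. If $E(D^2+\omega^2+L^{-2})\LS c_\delta$, then $\Gamma$ is a graph of slope at most $\delta$.
\end{lemma}

\begin{proof}
If $E=0$, then $\Gamma$ is a horizontal plane. Otherwise we use the scale invariance of the hypothesis to arrange $E=\epsilon$, with $\epsilon$ from Lemma~\ref{L:ALLARD}. Then $D$, $\omega$, and $1/L$ are as small as we wish. By \eqref{E:SOB} and Lemma~\ref{L:DENS}(ii), Lemma~\ref{L:ALLARD} applies around every point.
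\end{proof}

For graphs, the moment can take the place of $H$ in the interpolation inequality of the HED method.

\begin{lemma}[Interpolation]\label{L:INTERP}
If $\Gamma$ is a graph of slope at most $1$, then $E^5\LS CM^3D^2$.
\end{lemma}

\begin{proof}
By \eqref{E:P} we have $E\LS-\int h\kappa\,dx\LS\sqrt{2M}\,\|\kappa\|_{L^2}$ and $\|\kappa\|^2_{\dot H^{-1}}\LS2E$. The trace inequality for $u(x,y+h(x))$ gives $\|\kappa\|^2_{\dot H^{1/2}}\LS CD$. Interpolating, we find $\|\kappa\|_{L^2}\LS CE^{1/6}D^{1/3}$, and the claim follows.
\end{proof}

\subsection{Convergence Rates}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
By scaling we may assume that $M_0=\frac12$. We work with the $j$th approximation for large $j$ and drop the index $j$. Let $\bar E\coloneqq2E_0$. By \eqref{E:EDI} and Theorem~\ref{T:MONO}, the sequences $E_k\LS\bar E$ and $M_k\LS1$ are nonincreasing, and
\begin{equation}\label{E:SUMS}
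  \sum_k\tau D_k\LS2\bar E,\qquad\sum_k\tau J_k\LS1.
\end{equation}
The \emph{duration} of a set of steps is $\tau$ times its cardinality. We will use the following elementary implication, valid for $\alpha,a>0$ with $a\tau\bar E^\alpha\LS1$:
\begin{equation}\label{E:ODE}
  D_k\GS aE_k^{1+\alpha}>0
  \quad\Longrightarrow\quad
  E_k^{-\alpha}-E_{k-1}^{-\alpha}\GS c_\alpha a\tau.
\end{equation}
It follows from \eqref{E:EDI} in the form $E_{k-1}\GS E_k(1+\frac12a\tau E_k^\alpha)$. If $E_k=0$ for some $k$, there is nothing to prove at later steps.

\medskip

\textbf{Step~1.} We show that $\omega_k\coloneqq\sup|\bar u_k|$ tends to zero as $j\to\infty$, uniformly in $k$. Averaging \eqref{E:EL} in $x$ and integrating twice in $y$ gives
\[
  \int|\bar u_k'|\,dy\LS\frac{M_k+M_{k-1}}{\tau L^{n-1}}\LS\frac2{\tau L^{n-1}}.
\]
Since $\int u_k\nu_n\,d\mu=\int\kappa\nu_n\,d\mu=0$, the divergence theorem yields
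\[
  L^{n-1}\bar u_k(0)=\int(\chi_k-\chi_*)\,\partial_yu_k\,dz.
\]
We have $\int|\chi_k-\chi_*|\LS2(M_kL^{n-1})^{1/2}$ and $D_k\LS2\bar E/\tau$. Hence
\[
  |\bar u_k(0)|\LS CL^{-3(n-1)/4}(\bar E/\tau)^{1/2}.
\]
The claim follows from $\tau L\to\infty$.

\medskip

\textbf{Step~2.} Let $n=2$ and $A_1\coloneqq2+2\bar E$. By Proposition~\ref{P:STATIC}(i), the interface is a graph of slope at most $\delta$ at every step with $D_k\LS\bar E$ and $J_k\log A_1\LS c_\delta$. By \eqref{E:SUMS}, the remaining steps have duration at most
\[
  2+c_\delta^{-1}\log A_1\LS C_\delta\log(2+E_0).
\]

Now take $\delta=1$ and $t\GS C\log(2+E_0)$. The graph steps up to time $t$ have duration at least $t/2$. At each of them $D_k\GS cE_k^{5/2}$, by Lemma~\ref{L:INTERP}. Summing \eqref{E:ODE} gives $E(t)\LS Ct^{-2/3}$.

\medskip

\textbf{Step~3.} Let $n=3$, and fix $t\in(0,1]$. By \eqref{E:SUMS}, the steps up to time $t$ with $J_k\LS2/t$ have duration at least $t/2$. We claim that at each of them
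\begin{equation}\label{E:ALT}
  E_k\LS Ct^{-6}\qquad\text{or}\qquad D_k\GS ct^4E_k^{11/6}.
\end{equation}
This is clear if $E_k\LS1$ or $D_k\GS E_k^2$. Otherwise we apply \eqref{E:STATIC3} with $A_1=2+E_k+E_k^2$, which is bounded independently of $j$. Since $\log^4A_1\LS CE_k^{1/12}$, we obtain
\[
  E_k^{11/12}\LS Ct^{-2}\big(1+\sqrt{D_k}\big),
\]
and \eqref{E:ALT} follows.

If the first alternative holds at one of these steps, then $E(t)\LS Ct^{-6}$ by monotonicity. If not, summing \eqref{E:ODE} with $\alpha=\frac56$ gives $E(t)^{-5/6}\GS ct^5$. This is the same bound.

\medskip

\textbf{Step~4.} By Step~3, $E_k\LS C$ for $k\tau\GS1$. By Lemma~\ref{L:SMALL} and Step~1, at each such step either $\Gamma$ is a graph of slope at most $\delta$, or $D_k\GS c_\delta$. By \eqref{E:EDI}, the steps of the second kind have duration at most $C_\delta$.

Take $\delta=1$. In both cases $D_k\GS cE_k^{5/2}$: in the first by Lemma~\ref{L:INTERP}, and in the second because $E_k\LS C$. Thus \eqref{E:ODE} gives $E(t)\LS Ct^{-2/3}$ for $t\GS1$.

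\medskip

\textbf{Step~5.} We let $j\to\infty$. Both $M$ and $E$ are lower semicontinuous under $L^1_{\rm loc}$-convergence, so their bounds pass to the limit. If $\Omega^j(t)$ is the epigraph of a $\delta$-Lipschitz function for infinitely many $j$, then so is $\Omega_t$, because $M\LS1$ bounds the heights. Fatou's lemma then gives the bounds on $T_\delta$. Undoing the scaling yields \eqref{E:MAIN3} and \eqref{E:MAIN2}.
\end{proof}

\subsection{Optimality}\label{S:OPT}

By \eqref{E:EDI} and the Cauchy-Schwarz inequality, every flat flow satisfies
\begin{equation}\label{E:SPEED}
  \Big|\int\zeta(\chi_t-\chi_s)\,dz\Big|\LS\sqrt{2E_0|t-s|}\,\|\nabla\zeta\|_{L^2}
  \quad\text{for }\zeta\in C_c^\infty(\R^n).
\end{equation}

\emph{The rate.} Let $\Omega_0=\{y>a\phi(x)\}$, with $0\neq\phi\in C_c^\infty$ fixed and $a$ small. Then $M_0$ and $E_0$ are both of order $a^2$. Take $\zeta\coloneqq\vartheta(y)\Delta\phi(x)$, where $\vartheta$ is a cut-off equal to $1$ near $0$. We have
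\[
  \int\zeta\chi_t\,dz=\int\vartheta\,\nabla\phi\cdot\nu'\,d\mu_t.
\]
This equals $a\int|\nabla\phi|^2$ at $t=0$, and it is always bounded by $C\sqrt{E(t)}$. By \eqref{E:SPEED}, $E(t)\GS cM_0$ for $t\LS c$. We now rescale, using that $a$ is arbitrarily small. For every $M_0$ and every $t\GS CM_0^{3/(n+1)}$, we obtain a flow with $E(t)\GS cM_0t^{-2/3}$.

\emph{The time scale.} Fix an initial set that is not a graph. By \eqref{E:SPEED} and the closedness property in Step~5, its flat flows have $T_\delta\GS c$. Its dilations therefore have $T_\delta\GS cM_0^{3/(n+1)}$.

\emph{A distant island.} Let $n=2$, and remove from the half-plane a unit disc at a large height $d$. Then $E_0=2\pi$ and $V_0=\pi$, while $M_0=\pi d$. If $\Omega_t$ is the epigraph of a $1$-Lipschitz function, then $M(t)\LS M_0$ bounds its height by $Cd^{1/3}$. Let $\zeta$ be the logarithmic cut-off between the disc and the concentric disc of radius $d/2$. Then \eqref{E:SPEED} gives $t\GS\frac18\log(d/2)$. So $T_1$ cannot be bounded in terms of $E_0$ and $V_0$, as predicted heuristically in \cite{OSW}.

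\appendix

\section{Additional Proofs}\label{A:PROOF}

\begin{proof}[Proof of Lemma~\ref{L:SCHEME}]
A minimizer $\Omega$ exists by local compactness and lower semicontinuity. Since its perimeter is finite, at each end of the cylinder either $\Omega$ or its complement has finite volume. As $f\coloneqq\chi-\chi_{k-1}$ has finite norm, it follows that $f\in L^1$ and $\int f=0$. Separating the horizontal average, we write
\begin{equation}\label{E:SPLIT}
  \|f\|_{-1}^2=L^{1-n}\int_\R a(y)^2\,dy+\int f\,(G*f)\,dz,
  \qquad a(y)\coloneqq\int_{\{y'>y\}}f\,dz'.
\end{equation}
Here $G\in L^1(\CYL_L)$ is the Green's function of $-\Delta$ minus its horizontal average. The second term in \eqref{E:SPLIT} is thus Lipschitz with respect to the $L^1$-norm on $\{|f|\LS1\}$.

To see that the interface is bounded, let $m(s)\coloneqq|\{y>s\}\setminus\Omega|$ for large $s$. We compare $\Omega$ with $\Omega\cup\{y>s\}$, restoring the volume by a diffeomorphism supported in a fixed ball. The diffeomorphism changes the perimeter, and the set in $L^1$, by $O(m(s))$; see \cite[Chapter~17]{Maggi}. The function $a$ is unchanged for very negative $y$, and $|a|$ does not increase for large $y$. On the fixed interval in between, $a$ changes by $O(m(s))$. Minimality therefore gives
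\[
  P(\Omega;\{y>s\})\LS|m'(s)|+Cm(s)\quad\text{for a.e.\ large }s,
\]
with $C$ independent of $s$. By the isoperimetric inequality, $m'\LS-c\,m^{(n-1)/n}$ for large $s$, so $m$ eventually vanishes. The lower end is treated in the same way. Hence $\Omega$ is a configuration.

For perturbations in a fixed bounded set, all of \eqref{E:SPLIT} is Lipschitz in $L^1$. After restoring the volume as above, we see that $\Omega$ is a $(\Lambda,r_0)$-minimizer of perimeter. Its boundary is therefore $C^{1,\alpha}$ for $n\LS7$; see \cite[Part~III]{Maggi} and \cite[Section~4]{JMPS}. Let $u_k\in C^{1,\alpha}$ solve $\tau\Delta u_k=f$ with $\nabla u_k\in L^2$. We absorb the Lagrange multiplier for the volume into the additive constant in $u_k$. The Euler-Lagrange equation is then $\kappa=u_k$, and Schauder theory gives $\Gamma\in C^{3,\alpha}$. Comparison with $\Omega_{k-1}$ yields \eqref{E:EDI}.
\end{proof}

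\begin{proof}[Existence of flat flows]
Let $n\in\{2,3\}$. Replace $\chi_0$ by $\chi_*$ outside $Q\coloneqq B'_\rho\times(-Y,Y)$, and periodize with $L>2\rho$. For a.e.\ $\rho$ and $Y$, this increases the energy by at most $2\int_{\partial Q}|\chi_0-\chi_*|$.

Since $M_0<\infty$, the top and bottom parts of this integral tend to zero along a sequence $Y\to\infty$. The lateral part is at most $C(\rho^{n-2}b(\rho))^{1/2}$, where
\[
  b(\rho)\coloneqq\int_{\{|x|=\rho\}}|y|\,|\chi_0-\chi_*|\,d\mathcal H^{n-1}.
\]
As $\int b=M_0$, we have $\rho\,b(\rho)\to0$ along a sequence $\rho\to\infty$. Together with lower semicontinuity, this provides the sets $\Omega_0^j$ in Definition~\ref{D:FLAT}.

By \eqref{E:EDI}, the perimeter of $\Omega^j(t)$ over a bounded set $U$ is at most $|U|+E(\Omega_0^j)$, and
\[
  \|\chi^j(t)-\chi^j(s)\|_{-1}^2\LS2E(\Omega_0^j)\big(|t-s|+\tau_j\big).
\]
Compactness in $BV_{\rm loc}$ and the Arzel\`a-Ascoli argument give a subsequence that converges in $L^1_{\rm loc}$ for every $t$.
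\end{proof}

\end{document}
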